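\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\one}{\mathbf{1}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Gal}{Gal}

\title[Units with prescribed orbit size]{Algebraic units with prescribed orbit size under Mahler's measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\#\cO_M(\al)$ be the size of the forward orbit of an algebraic number $\al$ under the Mahler measure $M$. Fili, Pottmeyer and Zhang showed that in each degree at least $3$, every orbit size occurs with every non-unit norm. We prove that every orbit size also occurs for units, of either norm, in every composite degree at least $6$ and in every sufficiently large prime degree. The bound $6$ is sharp: we prove that a unit of degree $5$ has orbit size $1$, $2$ or infinity. We also disprove the conjecture of Fili, Pottmeyer and Zhang that the logarithms of the iterated Mahler measures of a unit eventually satisfy a linear recursion.
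\end{abstract}

\maketitle

\section{Introduction}

Let $\al$ be an algebraic number whose minimal polynomial over $\ZZ$ has leading coefficient $a$ and roots $\al_1,\ldots,\al_d$. Its \emph{Mahler measure} is
\[
 M(\al)=\abs{a}\prod_{i=1}^d\max\{1,\abs{\al_i}\}.
\]
Lehmer's question \cite{Lehmer}, whether values of $M$ greater than $1$ can be arbitrarily close to $1$, concerns only algebraic units, since every other non-zero number has measure at least $2$.

Adler and Marcus \cite{AM} showed that each value $M(\al)>1$ is a Perron number, that is, a real algebraic integer exceeding the moduli of all its other conjugates; see Dixon and Dubickas \cite{DD} for more on the value set. In particular $M$ can be iterated, and the study of its iterates $M^{(n)}$ was begun by Dubickas \cite{DubClose}. We write
\[
 \cO_M(\al)=\{M^{(n)}(\al): n\geq 0\}
\]
and call $\#\cO_M(\al)$ the \emph{orbit size} of $\al$. The fixed points of $M$ are the natural numbers, the Pisot numbers and the Salem numbers. As $M(\al)\le M^{(2)}(\al)$, there are no other cycles. So the orbit size is $m+1$ if $M^{(m)}(\al)$ is the first iterate which is fixed, and it is infinite if no iterate is fixed.

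Dubickas \cite{DubNrs} constructed cubic integers of norm $2$ with any given finite orbit size. Fili, Pottmeyer and Zhang \cite[Theorem 1]{FPZ} extended this to every degree $d\geq3$ and every norm $l\in\ZZ\setminus\{0,\pm1\}$. They found that units behave differently. A unit has orbit size $1$, $2$ or $\infty$ if its degree $d$ is at most $4$, or if its Galois group contains $A_d$ \cite[Theorems 2 and 3]{FPZ}. On the other hand, if $d\geq12$ is divisible by $4$, then the finite orbit sizes of units of degree $d$ are unbounded \cite[Theorem 4]{FPZ}. They asked whether this can happen in a degree below $12$. Their later paper \cite{FPZ2} determines which abelian fields, and which fields of degree at most $5$, contain a point with infinite orbit.

Our main result removes the restriction on the norm from \cite[Theorem 1]{FPZ} in all but finitely many degrees.

\begin{thm}\label{thm:main}
There is an effectively computable constant $p_0$ with the following property. Let $d\geq6$ be composite, or let $d>p_0$ be prime. Then for each $l\in\{\pm1\}$ and each $k\in\NN$ there is an algebraic unit $\al$ of degree $d$ with $N(\al)=l$ and $\#\cO_M(\al)=k$.
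\end{thm}

After some preparation in \S\ref{sec:log}, we treat composite degrees in \S\ref{sec:composite}. There the norm to a subfield takes over the role that the rational norm plays in \cite{DubNrs} and \cite[Proposition 1]{FPZ}. A field of prime degree has no such subfield, and in \S\ref{sec:prime} we use a different mechanism. We make an iterate of $M$ follow an irrational rotation of a circle, until it meets a very short arc from which it passes to a Pisot number.

The bound $d\geq6$ cannot be lowered. In \S\ref{sec:five} we prove the following theorem, which explains why the search for longer finite orbits in degree $5$ reported in \cite{FPZ} found none.

\begin{thm}\label{thm:five}
Every algebraic unit $\al$ of degree $5$ satisfies $\#\cO_M(\al)\in\{1,2,\infty\}$.
\end{thm}

Thus $6$ is the least degree in which units have arbitrarily large finite orbits, which answers the question from \cite{FPZ}. The only degrees for which we do not decide whether units attain every orbit size are the primes $7\le p\le p_0$. We have not computed $p_0$.

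It was conjectured in \cite[Conjecture 1]{FPZ} that for every unit $\al$ some tail of the sequence $(\log M^{(n)}(\al))_n$ satisfies a linear homogeneous recursion, and this was proved there in degree $4$. An irrational rotation also yields a counterexample, which is given in \S\ref{sec:nine}.

\begin{thm}\label{thm:nine}
There is a totally real algebraic unit $\al$ of degree $9$ such that no tail of $(\log M^{(n)}(\al))_{n\in\NN}$ satisfies a linear homogeneous recursion with constant complex coefficients.
\end{thm}

\section{Logarithmic vectors of units}\label{sec:log}

The cases $k=1,2$ of Theorem \ref{thm:main} are immediate. By Rouch\'e's theorem, $X^d-3X^{d-1}\pm1$ has $d-1$ roots inside the unit circle, so it is the minimal polynomial of a Pisot unit. Both norms occur. The Pisot root has orbit size $1$, and the other roots have orbit size $2$. So we only need to consider $k\geq3$.

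Let $K$ be a totally real field of degree $d$, let $\Omega$ be the set of its embeddings, and let $G$ be the Galois group of its Galois closure, acting on $\Omega$ and on $\RR^\Omega$. We write $e_x$ for the standard basis vectors, $\one_S$ for the indicator function of $S\subseteq\Omega$, and $u(S)=\langle u,\one_S\rangle$. Put
\[
 V=\{u\in\RR^\Omega: u(\Omega)=0\}.
\]
The \emph{positive set} of $u\in V$ is $\{x:u(x)>0\}$. A unit $\al\in K$ has conjugates $\al_x$, $x\in\Omega$, and its \emph{logarithmic vector} is $u=(\log\abs{\al_x})_x\in V$. For $v\in\ZZ^\Omega$ we put $\al^v=\prod_x\al_x^{v(x)}$. Then $g(\al^v)=\al^{gv}$ and $\log\abs{\al^v}=\langle u,v\rangle$.

As in \cite{FPZ2}, we find units by Dirichlet's unit theorem. For a fixed unit $\theta\in K$, the logarithmic vectors of the units $\theta\eta^2$ form a translate of a full lattice in $V$. Hence \emph{every non-empty open cone in $V$ contains the logarithmic vector of a unit of norm $N(\theta)$.}

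Given any $u\in V$, call a vector $v$ \emph{positive} if $\langle u,v\rangle>0$. Let $v_0$ be one of the $e_x$, and let $v_{n+1}$ be the sum of the positive elements of the orbit $Gv_n$. We say that $u$ has \emph{length} $m$ if
\begin{itemize}
\item no element of $Gv_0\cup\cdots\cup Gv_m$ is orthogonal to $u$,
\item $Gv_n$ has at least two positive elements for each $n<m$, and
\item $Gv_m$ has exactly one positive element.
\end{itemize}
The vectors of length $m$ form an open cone. In computing lengths we may at any stage multiply $v_n$ by a positive number and add a constant vector.

\begin{lemma}\label{lem:length}
If some $u\in V$ has length $m\geq2$, then $K$ contains a unit $\al$ of degree $d$ such that $\al$ and $-\al$ have orbit size $m+1$.
\end{lemma}
\begin{proof}
Two distinct elements of a $G$-orbit do not differ by a constant vector. So after moving $u$ slightly we may assume that $\langle u,\cdot\rangle$ is injective on $Gv_n$ for each $n\le m$. After moving and scaling $u$ again, we may also assume that it is the logarithmic vector of a unit $\al$. This unit has degree $d$.

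Let $\beta$ be a unit in the Galois closure with $\beta^r=(\al^{v_n})^s$ for some $r,s\in\NN$. Then $\abs{g\beta}>1$ exactly when $gv_n$ is positive. Taking the product over these $g$, we see that a positive power of $M(\beta)$ equals a positive power of $\al^{v_{n+1}}$. By induction, the moduli of the conjugates of $M^{(n)}(\al)$ are the numbers $\exp(c_n\langle u,v\rangle)$, $v\in Gv_n$, for some $c_n>0$.

For $n<m$ at least two of these exceed $1$, so $M^{(n)}(\al)$ is not fixed. For $n=m$ all conjugates outside the unit circle have the same modulus. As $M^{(m)}(\al)$ is a Perron number, there is only one such conjugate, and $M^{(m)}(\al)$ is fixed. The same argument applies to $-\al$.
\end{proof}

We also record the standard construction of the fields that we need.

\begin{lemma}\label{lem:fields}
For every odd prime $p$ and every $q\in\NN$, the wreath product $C_p\wr C_q$ is the Galois group of a totally real Galois extension of $\QQ$.
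\end{lemma}
\begin{proof}
Let $F$ be a real cyclic field of degree $q$, and let $\mathfrak l_1,\ldots,\mathfrak l_q$ be the primes above a rational prime which splits completely in $F$. By the Grunwald--Wang theorem \cite[Chapter X]{AT}, there is a cyclic extension of $F$ of degree $p$ in which $\mathfrak l_1$ is inert and $\mathfrak l_2,\ldots,\mathfrak l_q$ split. Let $L$ be its Galois closure over $\QQ$. Then $\Gal(L/F)$ embeds in $C_p^q$, and the Frobenius elements of the $\mathfrak l_i$ form a basis of $C_p^q$ which is permuted regularly by $\Gal(F/\QQ)$. Since $H^2(C_q,\FF_p[C_q])=0$, we get $\Gal(L/\QQ)\cong C_p\wr C_q$. The field $L$ is totally real because $L/F$ is Galois of odd degree.
\end{proof}

\section{Arbitrary orbit size in composite degree}\label{sec:composite}

\begin{lemma}\label{lem:tower}
Let $d\geq6$ be composite. There are totally real fields $F\subset K$ with $[K:\QQ]=d$, $[K:F]\geq3$ and $F\neq\QQ$, such that $K$ has a unit of norm $-1$.
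\end{lemma}
\begin{proof}
If $d$ is odd, take $K$ cyclic of degree $d$ and use the unit $-1$. If $d=2a$, put $F=\QQ(\sqrt5)$ and
\[
 f(X)=(X+1)^a+(1+\sqrt5)+4nX(X-1)\cdots(X-a+2),
\]
where $n$ is a large integer. As a polynomial in $X+1$, this is Eisenstein at the prime $2$ of $F$. Both $f$ and its conjugate change sign near each of $0,\ldots,a-2$, so all their roots are real. A root of $f$ generates the required field $K$ over $F$. It is a unit of norm $-1$, since $f(0)=2+\sqrt5$.
\end{proof}

\begin{prop}\label{prop:composite}
Theorem \ref{thm:main} holds for all composite $d\geq6$.
\end{prop}
\begin{proof}
Let $k\geq3$, take $F\subset K$ as in Lemma \ref{lem:tower}, and put $a=[K:F]$ and $b=[F:\QQ]$. Restriction to $F$ divides $\Omega$ into $b$ blocks of size $a$. The map $\gamma\mapsto N_{K/F}(\gamma)/\gamma$ acts on logarithmic vectors by a linear automorphism $P$ of $V$. It multiplies vectors which are constant on blocks by $a-1$, and vectors with sum zero on each block by $-1$.

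Fix a block $B$ and distinct $x,x'\in B$. Let $c\in V$ equal $1$ on $B$ and $-1/(b-1)$ elsewhere, and put $u=c+(a-1)^{k-5/2}(e_x-e_{x'})$. Then
\[
 P^nu=(a-1)^nc+(-1)^n(a-1)^{k-5/2}(e_x-e_{x'})
\]
has no zero coordinate. Its positive set is $B$ with one point removed if $0\le n\le k-3$, and it is $B$ if $n=k-2$. These conditions are open. So there is a unit $\al\in K$ of norm $l$ whose logarithmic vector $w$ satisfies them, and such that $P^nw$ has distinct coordinates for each $n\le k-2$.

Put $\gamma_0=\al$ and $\gamma_{n+1}=N_{K/F}(\gamma_n)/\gamma_n$. Each of $\gamma_0,\ldots,\gamma_{k-2}$ has degree $d$ and has at least $a-1\geq2$ conjugates outside the unit circle. For $n\le k-3$, the form of the positive set shows that $M(\gamma_n)$ is a conjugate of $\pm\gamma_{n+1}$. Hence for $n\le k-2$ the number $M^{(n)}(\al)$ is a conjugate of $\pm\gamma_n$, and is not fixed. Finally $M^{(k-1)}(\al)$ is a conjugate of $\pm N_{K/F}(\gamma_{k-2})$, which lies outside the unit circle at just one embedding of $F$. So $M^{(k-1)}(\al)$ is fixed, and $\#\cO_M(\al)=k$.
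\end{proof}

\section{Arbitrary orbit size in prime degree and proof of Theorem \ref{thm:main}}\label{sec:prime}

In this section $p$ is a sufficiently large prime. All asymptotic notation refers to $p\to\infty$. The estimates are effective and do not depend on $k$.

Let $\chi$ be the Legendre symbol on $\FF_p$, let $\epsilon=\chi(-1)$, and let $H$ be the group of non-zero squares. We take
\[
 \Omega=\FF_p,\qquad G=\{x\mapsto hx+y: h\in H,\ y\in\FF_p\}.
\]
The group $G=\FF_p\rtimes H$ is a quotient of $\FF_p[H]\rtimes H=C_p\wr C_{(p-1)/2}$. By Lemma \ref{lem:fields}, this action of $G$ comes from a totally real field of degree $p$. So by Lemma \ref{lem:length} it suffices to find vectors of every length $m\geq2$.

We use Weil's bound \cite[Theorem 5.41]{LN}: if $c_1,\ldots,c_r\in\FF_p$ are distinct and $r\ge1$, then
\[
 \Bigl|\sum_{x}\chi(x+c_1)\cdots\chi(x+c_r)\Bigr|\le(r-1)\sqrt p .
\]
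Consequently the $\chi(x+c_i)$ take any prescribed signs for $p/2^r+O_r(\sqrt p)$ values of $x$.

\subsection{Shifts and rotations}
Define $(Ju)(x)=\sum_y\chi(x-y)u(y)$. The operator $J$ commutes with $G$ and kills constants. Moreover $Je_0=\chi$, the transpose of $J$ is $\epsilon J$, and $J^2=\epsilon p$ on $V$. For $u\in V$ and real $t=O(1)$ we put
\[
 u_t=u+\frac{T(t)}{p}Ju,\qquad
 T(t)=\begin{cases}\sqrt p\,\tanh(t/\sqrt p)&\text{if }\epsilon=1,\\ \sqrt p\,\tan(t/\sqrt p)&\text{if }\epsilon=-1.\end{cases}
\]
Here $T'(t)=1+O(1/p)$. By the addition formulas, $(u_t)_s$ is a positive multiple of $u_{t+s}$. For $\tau=O(1/p)$ we put $\lambda(\tau)=T^{-1}(p\tau)$, so that $(1+\tau J)u=u_{\lambda(\tau)}$.

We say that $u$ is \emph{shifted by $s$ in $r$ steps} if, for all $w$ in a neighborhood of $u$ and all $m\geq0$, the vector $w$ has length $m+r$ exactly when $w_s$ has length $m$. Shifts can be composed.

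\begin{lemma}\label{lem:shift}
Let $u\in V$ have no zero coordinate, and let its positive set $S$ have at least two elements. Suppose that $S\subseteq Y\subsetneq\FF_p$ and that for all $h\in H$
\begin{equation}\label{eq:Y}
 u(h(S-y))>0\quad\text{if }y\in Y,\qquad u(h(S-y))<0\quad\text{if }y\notin Y.
\end{equation}
If the number
\[
 \tau(S,Y)=\frac{1}{\abs S(p-\abs Y)}\sum_{s\in S}\sum_{y\in Y}\chi(y-s)
\]
is $O(1/p)$, then $u$ is shifted by $\lambda(\tau(S,Y))$ in two steps.
\end{lemma}
\begin{proof}
We have $v_1=\one_S$, and both $Gv_0$ and $Gv_1$ have at least two positive elements. By \eqref{eq:Y}, $v_2$ is a positive multiple of $\sum_{y\in Y}\sum_{h\in H}\one_{h(S-y)}$. This sum takes the value $\abs S(p-1)/2$ at $0$. At a point $x$ with $\chi(x)=\pm1$, its value is the number $n_\pm$ of pairs $(s,y)\in S\times Y$ with $\chi(s-y)=\pm1$. As $n_++n_-=\abs S(\abs Y-1)$, we get, with $\tau=\tau(S,Y)$,
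\begin{equation}\label{eq:v2}
 \sum_{y\in Y}\sum_{h\in H}\one_{h(S-y)}=\frac{\abs S(p-\abs Y)}2\,(1+\epsilon\tau J)e_0+\text{constant}.
\end{equation}
The operator $Z=1+\epsilon\tau J$ is invertible and commutes with $G$, and $\langle u,Zv\rangle=\langle(1+\tau J)u,v\rangle$. So, up to positive factors and constants, $v_2,v_3,\ldots$ are the images under $Z$ of the vectors $v_0,v_1,\ldots$ belonging to $(1+\tau J)u$. Since the hypotheses are open conditions on $u$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:rotation}
Let $\rho'<0<\rho$ be $O(1)$, with $\rho/\rho'$ irrational. Suppose that $u_t$ is shifted in $r$ steps by $\rho$ whenever $\rho'\le t<0$, and by $\rho'$ whenever $0<t<\rho$. If $u$ is a limit of vectors of length $m$, then for every $j\geq1$ there is a non-zero $t_j\in[\rho',\rho)$ such that $u_{t_j}$ is a limit of vectors of length $m+jr$.
\end{lemma}
\begin{proof}
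Define $\Phi$ on $[\rho',\rho)$ by $\Phi(t)=t+\rho$ for $t<0$ and $\Phi(t)=t+\rho'$ for $t\geq0$. This is the rotation by $\rho$ of $\RR/(\rho-\rho')\ZZ$, so it is a bijection without periodic points. Hence $t_j=\Phi^{-j}(0)$ is non-zero for $j\geq1$, and $u_{t_j}$ is shifted by $t_{j-1}-t_j$ in $r$ steps. Each map $w\mapsto w_s$ is a homeomorphism of $V$, so the claim follows by induction on $j$.
\end{proof}

The irrationality will come from a comparison of heights.

\begin{lemma}\label{lem:irrational}
Let $\tau_1,\tau_2=O(1/p)$ be non-zero rationals whose numerators and denominators have absolute value at most $p^4$. If $\lambda(\tau_1)/\lambda(\tau_2)=m_1/m_2$ with coprime integers $m_1,m_2$, then $\abs{m_1},\abs{m_2}\le20$.
\end{lemma}
\begin{proof}
The numbers
\[
 \xi_i=\frac{1+\tau_i\sqrt{\epsilon p}}{1-\tau_i\sqrt{\epsilon p}}=\exp\Bigl(\frac{2\lambda(\tau_i)\sqrt{\epsilon p}}{p}\Bigr)
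\]
are quadratic irrationals, and $M(\xi_i)\le(p^4+p^4\sqrt p)^2\le4p^9$. The number $\xi=\exp(2\lambda(\tau_1)\sqrt{\epsilon p}/(m_1p))$ satisfies $\xi^{m_i}=\xi_i$ for $i=1,2$. As $m_1$ and $m_2$ are coprime, $\xi$ is an irrational element of $\QQ(\sqrt{\epsilon p})$. The discriminant of its minimal polynomial is a non-zero multiple of $p$, of absolute value at most $4M(\xi)^2$. Therefore
\[
 (\sqrt p/2)^{\abs{m_i}}\le M(\xi)^{\abs{m_i}}=M(\xi_i)\le4p^9,
\]
which gives the claim for large $p$.
\end{proof}

\subsection{The case $p\equiv1\pmod4$}
Call $x,y\in\FF_p$ \emph{adjacent} if $\chi(x-y)=1$. This defines the Paley graph, on which $G$ acts by automorphisms. It is well known that large Paley graphs contain all small graphs (see \cite{BT}). We need a variant with a prescribed symmetry.

\begin{lemma}\label{lem:graph}
There is a set $W=\{0,b,a_1,\ldots,a_7\}$ of nine elements of $\FF_p$, with
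\[
 b=a_1+a_4=a_2+a_3=a_5+a_6,
\]
in which the adjacent pairs are exactly $\{0,a_i\}$ for $i\le7$, $\{b,a_i\}$ for $i\le6$, and
\[
 \{a_1,a_2\},\ \{a_2,a_3\},\ \{a_3,a_4\},\ \{a_7,a_1\},\ \{a_7,a_2\},\ \{a_7,a_6\}.
\]
\end{lemma}
\begin{proof}
We look for $W$ in the form $x_0+\{\pm x_0,\pm x_1,\pm x_2,\pm x_3,x_4\}$, with $b=2x_0$. The differences of its elements are linear forms in $x_0,\ldots,x_4$. Two different pairs give proportional forms only if they avoid $a_7$ and are exchanged by $x\mapsto b-x$. In that case the forms agree up to sign, and we have prescribed the same value of $\chi$ for both. So we must prescribe $\chi$ on a fixed list of pairwise non-proportional integral linear forms. Restrict these forms to an integral affine line on which they are non-constant and have distinct zeros. For large $p$, Weil's bound gives a suitable point on this line.
\end{proof}

\begin{prop}\label{prop:one}
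If $p\equiv1\pmod4$ is large, there are vectors of every length $m\geq2$.
\end{prop}
\begin{proof}
For $j=5,6,7$ put $A_j=\{a_1,\ldots,a_j\}$ and $S_j=\{0\}\cup A_j$. The sets $S_5,S_6,S_7$ contain $8$, $9$ and $13$ adjacent pairs, respectively. So the numbers $\tau_j=\tau(S_j,S_j)$ are
\[
 \tau_5=\frac1{3(p-6)},\qquad\tau_6=-\frac6{7(p-7)},\qquad\tau_7=-\frac1{2(p-8)}.
\]
Put $\rho=\lambda(\tau_5)=\frac13+o(1)$ and $\rho'=\lambda(\tau_7)=-\frac12+o(1)$. The ratio $\abs{\rho'}/\rho$ tends to $3/2$. It is greater than $3/2$, because $\abs{\tau_7}/\tau_5>3/2$ and $\lambda(\tau)/\tau$ increases with $\abs\tau$. By Lemma \ref{lem:irrational} it is irrational for large $p$.

Let $B$ be the set of points outside $W$ which lie in some $gS_7$, $g\in G$, with $\abs{gS_7\cap W}\geq2$. An affine map is determined by its values at two points, so $\abs B=O(1)$. For $\kappa\in\{10,5/2\}$ define $u\in V$ on $\FF_p^*$ by
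\[
 u(x)=\begin{cases}
 11/20&\text{if }x\in A_5,\\
 0&\text{if }x\in\{a_6,a_7\},\\
 -\kappa&\text{if }x=b,\\
 -10&\text{if }x\in B,\\
 -1+\chi(x)/3&\text{if }x\notin W\cup B.
 \end{cases}
\]
Then $u$ differs from $pe_0-1+\chi/3$ at $O(1)$ points, and there by $O(1)$. Since $J\chi=pe_0-1$, we obtain
\begin{equation}\label{eq:ut1}
 u_t(0)=p+O(1),\qquad u_t(x)=u(x)+t\bigl(\chi(x)+O(1/p)\bigr)\quad(x\neq0).
\end{equation}
Thus for non-zero $t\in[\rho',\rho]$ the vector $u_t$ has no zero coordinate. Its positive set is $S_5$ if $t<0$ and $S_7$ if $t>0$.

Let $E=b-S_6=\{b\}\cup A_6$. We consider three situations: $j=5$ and $\rho'\le t<0$; $j=6$ and $t=0$; $j=7$ and $0<t\le\rho$. Clearly $u_t(gS_j)>0$ if $0\in gS_j$. We claim that
\begin{equation}\label{eq:claim}
 u_t(gS_j)<0\quad\text{if }0\notin gS_j,\qquad\text{unless $\kappa=5/2$, $j=6$ and $gS_6=E$.}
\end{equation}
In the excluded case $u(E)=1/4>0$.

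Away from $0$ we have $u_t<0.9$. Moreover $u_t<-0.3$ outside $W$, and $u_t<-9$ on $B$. As $6\le\abs{S_j}\le8$, the claim holds if $gS_j$ meets $B$, and also if it meets $W$ in at most one point. Otherwise $gS_j\subseteq W\setminus\{0\}$. The point $g0$ has at least five neighbors in $gS_j$, whereas each $a_i$ has at most four in $W\setminus\{0\}$. Hence $g0=b$ and $gA_j\subseteq A_7$. If $\kappa=10$, then $u_t(b)<-9$ and we are done. Let $\kappa=5/2$.
\begin{itemize}
\item If $j=7$, then $g$ preserves $A_7$. The vertices of degree $3$ in $A_7$ are $a_2$ and $a_7$, and only $a_7$ has a neighbor of degree $1$. So $g$ fixes both and is the identity, contradicting $g0=b$.
\item If $j=6$, then $u(gS_6)=-\frac52+\frac{11}{20}\abs{gA_6\cap A_5}$ is negative unless $gA_6\supset A_5$. The set $A_5\cup\{a_7\}$ has five edges and $A_6$ has three. So in that case $gA_6=A_6$ and $gS_6=E$.
\item If $j=5$, then $gA_5\neq A_5$. For otherwise $g$ would preserve $\{a_2,a_3\}$, so it would be the map $x\mapsto b-x$, which sends $a_5$ to $a_6$. Hence $u_t(gS_5)\le-\frac52+\abs t+4\cdot\frac{11}{20}+5t+o(1)<0$.
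\end{itemize}
This proves \eqref{eq:claim}. By Lemma \ref{lem:shift} with $Y=S$, the hypothesis on shifts in Lemma \ref{lem:rotation} holds with $r=2$, for both values of $\kappa$. It remains to show that $u$ is a limit of vectors of length $2$ if $\kappa=10$, and of vectors of length $3$ if $\kappa=5/2$.

Take $w\in V$ close to $u$ with $w(a_6)>0>w(a_7)$, so that its positive set is $S_6$. Put $s=\lambda(\tau_6)=-\frac67+o(1)$. Since $\frac{11}{20}-\frac67<-\frac3{10}$, we see from \eqref{eq:ut1} that
\begin{equation}\label{eq:deep}
 u_s(x)<-3/10\qquad\text{for all }x\neq0.
\end{equation}
In particular $w_s$ has length $0$. If $\kappa=10$, then $w$ has length $2$ by \eqref{eq:claim} and Lemma \ref{lem:shift}.

Now let $\kappa=5/2$. An element of $G$ preserving $S_6$ fixes $0$ and preserves $\{a_2,a_3\}$, so it is the identity. By \eqref{eq:claim} and \eqref{eq:v2}, the vector $v_2$ belonging to $w$ is therefore
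\[
 v_2=\tfrac72(p-7)(1+\tau_6J)e_0+\one_E+\text{constant}.
\]
Hence $\langle u,gv_2\rangle=\frac72(p-7)u_s(g0)+u(gE)$. This is positive if $g0=0$. If $g0\neq0$, then by \eqref{eq:deep} it is at most $-\frac{21}{20}p+p+O(1)<0$. The same signs hold for $w$. So the positive elements of $Gv_2$ are the $hv_2$ with $h\in H$. There are at least two of them, as $E$ is not $H$-invariant. Their sum $v_3$ is $H$-invariant, and $\langle w,gv_3\rangle$ is a sum of negative terms when $g0\neq0$. Thus $w$ has length $3$.
\end{proof}

\subsection{The case $p\equiv3\pmod4$}
Now $\chi$ is odd, so $\tau(S,S)=0$ for every $S$. To obtain non-zero shifts we use large sets $S$, for which $Y$ can be strictly larger than $S$.

\begin{prop}\label{prop:three}
If $p\equiv3\pmod4$ is large, there are vectors of every length $m\geq2$.
\end{prop}
\begin{proof}
\emph{Step 1: the sets and their shifts.} Let
\[
 Q=\{x\in H\setminus\{1,4\}:\chi(x+1)=1\},\qquad R=\{x\in Q:\chi(x+4)=1\},
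\]
and put $n=\abs R+1$. Then $\abs Q=p/4+O(\sqrt p)$ and $n=p/8+O(\sqrt p)$. Choose $z\in Q\setminus R$, and note that $\chi(z+4)=-1$. Let $R_0$ and $R_1$ be obtained from $R$ by removing $7$ and $107$ points, respectively. We define
\begin{gather*}
 S_0=\{0\}\cup(-R_0),\qquad S_1=\{0\}\cup R_1,\qquad S_2=S_1\cup\{z\},\\
 S_3=\{0,z\}\cup R,\qquad S_4=\{0\}\cup Q.
\end{gather*}
Put $Y_0=S_0\cup\{1,4\}$, $Y_j=S_j\cup\{-1,-4\}$ for $j=1,2,3$, and $Y_4=S_4\cup\{-1\}$. Only the points of $Y_j\setminus S_j$ contribute to the sum defining $\tau_j=\tau(S_j,Y_j)$, and we find
\begin{gather*}
 \tau_0=\frac2{p-n+5},\qquad\tau_1=-\frac2{p-n+105},\qquad\tau_2=-\frac{n-107}{n-106}\cdot\frac2{p-n+104},\\
 \tau_3=-\frac n{n+1}\cdot\frac2{p-n-3},\qquad\tau_4=-\frac1{p-\abs Q-2}.
\end{gather*}
So $\lambda(\tau_4)=-\frac43+o(1)$, and $\lambda(\tau_j)=-\frac{16}7+O(p^{-1/2})$ for $j=1,2,3$. For these three $j$ put $\rho_j=\lambda(\tau_j)+\lambda(\tau_0)$, and let $\omega=2p/(p-n)^2$. By the mean value theorem $\rho_j=p(\tau_j+\tau_0)(1+o(1))$. Using $1/n=(7+o(1))/(p-n)$, we get
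\begin{equation}\label{eq:rho}
 \rho_1=(100+o(1))\,\omega,\qquad\rho_2=(106+o(1))\,\omega,\qquad\rho_3=(-1+o(1))\,\omega.
\end{equation}
We have $\rho_j=\lambda\bigl((\tau_j+\tau_0)/(1-p\tau_j\tau_0)\bigr)$, and the argument of $\lambda$ has numerator and denominator $O(p^3)$. As $\abs{\rho_1/\rho_3}>20$, Lemma \ref{lem:irrational} shows that $\rho_1/\rho_3$ is irrational.

\emph{Step 2: the vector $u$.} Let $\delta=p^{-1/4}$. Define $u\in V$ by $u(\pm1)=u(\pm4)=-10$ and, for all other $x\neq0$,
\[
 u(x)=\begin{cases}
 4/7&\text{if }x\in R_1,\\
 0&\text{if }x\in S_3\setminus S_1,\\
 -103\,\omega&\text{if }x\in S_4\setminus S_3,\\
 -p^{-1/2}&\text{if }x\in H\setminus S_4,\\
 -12/7+3\delta&\text{if }x\in-R_0,\\
 -16/7-\delta&\text{for the remaining non-squares }x.
 \end{cases}
\]
Summing these values gives $u(0)=p+O(\sqrt p)$. Apart from $O(1)$ points, $u(y)$ is a bounded function of $\chi(y),\chi(y\pm1),\chi(y\pm4)$. So Weil's bound gives
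\begin{equation}\label{eq:ut3}
 u_t(x)=u(x)+t\bigl(\chi(x)+O(p^{-1/2})\bigr)\qquad(x\notin\{0,\pm1,\pm4\}).
\end{equation}
Also $u=\varphi+o(1)$ apart from $O(1)$ points, where
\[
 \varphi(x)=\tfrac87(\chi(x)-1)+\tfrac47\bigl(\one_R(x)+\one_R(-x)\bigr).
\]
This gives
\begin{equation}\label{eq:Ju}
 (Ju)(0)=-\tfrac87p+o(p),\qquad\abs{(Ju)(x)-p\chi(x)}\le\tfrac17p+o(p)\quad(x\neq0).
\end{equation}
In particular, for $\abs t\le3$ we have $u_t(0)=p+o(p)$, and $u_t$ is negative at $\pm1,\pm4$. By \eqref{eq:rho} and \eqref{eq:ut3}, in each of the following cases $u_t$ has no zero coordinate and has the indicated positive set:
\[
\begin{array}{c|c|c|c|c}
 \rho_3\le t<0&0<t\le\rho_1&t=\rho_2&t=-\frac{16}7+O(p^{-1/2})&t=-\frac43+o(1)\\[2pt]\hline
 S_1&S_3&S_4&S_0&\{0\}
\end{array}
\]

\emph{Step 3: verification of \eqref{eq:Y}.} Let $t=o(1)$ and $1\le j\le4$. We show that the inequalities \eqref{eq:Y} hold for $u_t$, $S_j$ and $Y_j$. Note that $\varphi$ takes the values $0$ and $4/7$ on squares, and $-16/7$ and $-12/7$ on non-squares.
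\begin{itemize}
\item If $y\in S_j$, then $0\in h(S_j-y)$. So $u_t(h(S_j-y))\geq p-\frac{16}7\abs{S_j}-o(p)>0$.
\item If $y\notin Y_j$, then by Weil's bound $S_j-y$ contains $\abs{S_j}/2+O(\sqrt p)$ non-squares, and so does $h(S_j-y)$. Hence $u_t(h(S_j-y))\le-\frac47\abs{S_j}+o(p)<0$.
\item If $y\in Y_j\setminus S_j$, then all but at most one of the elements of $h(S_j-y)$ are squares. So $u_t(h(S_j-y))\geq\frac47\abs{R\cap h(R-y)}-o(p)$. Apart from $O(1)$ values of $x$, the conditions $x\in R$ and $h(x-y)\in R$ say that $\chi$ equals $1$ at
\[
 x,\quad x+1,\quad x+4,\quad x-y+1/h,\quad x-y+4/h.
\]
Whether or not these five polynomials are distinct, there are at least $p/32-O(\sqrt p)$ solutions. Hence $u_t(h(S_j-y))>0$.
\end{itemize}
For $t=-\frac{16}7+o(1)$ we have $u_t(x)=\varphi(-x)+o(1)$ apart from $O(1)$ points. So the same argument, reflected by $x\mapsto-x$, proves \eqref{eq:Y} for $u_t$, $S_0$ and $Y_0$.

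\emph{Step 4: even lengths.} We apply Lemma \ref{lem:shift} repeatedly. The vector $u_{\rho_2+\lambda(\tau_4)}$ has length $0$. Hence $u_{\rho_2}$ has length $2$, and $u_{\lambda(\tau_2)}$ has length $4$. Arbitrarily close to $u$ there are vectors with no zero coordinate and positive set $S_2$, and these have length $6$.

Using first $S_1$ or $S_3$ and then $S_0$, we see that $u_t$ is shifted in four steps by $\rho_1$ if $\rho_3\le t<0$, and by $\rho_3$ if $0<t<\rho_1$. For each $j\geq1$, Lemma \ref{lem:rotation} gives a non-zero $t_j\in[\rho_3,\rho_1)$ such that $u_{t_j}$ is a limit of vectors of length $6+4j$. Taking only the first two of the four steps from $u_{t_j}$, we reach a limit of vectors of length $4+4j$. So for every even $m\geq2$ there is a $t$, with $t=O(1/p)$ or $t=-\frac{16}7+O(p^{-1/2})$, such that $u_t$ is a limit of vectors $w$ of length $m$.

\emph{Step 5: odd lengths.} Take such a $w$ close to $u_t$. We use the lower signs below if $t=O(1/p)$, and the upper signs otherwise. Since $J^2=-p$ on $V$,
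\[
 (1\pm J)u_t=(1\mp T(t))u\pm(1\pm T(t)/p)Ju.
\]
By \eqref{eq:Ju}, this vector has the sign of $\pm\chi(x)$ at each $x\neq0$, and in both cases its value at $0$ is $\frac{15}7p+o(p)$. The same signs hold for $w'=(1\pm J)w$. So the vector $v_1$ belonging to $w'$ is $\frac12(1\pm J)e_0$ plus a constant. As in the proof of Lemma \ref{lem:shift}, the length of $w'$ is one more than that of $(1\mp J)w'=(1+p)w$. Hence $w'$ has length $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cases $k\le2$ were settled in \S\ref{sec:log}, and composite degrees in Proposition \ref{prop:composite}. For $k\geq3$ and a large prime $d$, Propositions \ref{prop:one} and \ref{prop:three} give a vector of length $k-1$. By Lemma \ref{lem:length} there is a unit $\al$ of degree $d$ such that $\al$ and $-\al$ have orbit size $k$. As $d$ is odd, one of them has norm $l$.
\end{proof}

\section{Units of degree $5$ and proof of Theorem \ref{thm:five}}\label{sec:five}

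Let $\al$ be a unit of degree $5$ with finite orbit, not necessarily totally real, and let $\beta$ be the fixed point in its orbit. The Galois group $G$ is $C_5$, the dihedral group of order $10$, the affine group of order $20$, $A_5$ or $S_5$. We label the conjugates $\al_x$ by $x\in\ZZ/5\ZZ$ so that $G$ contains the translations. Recall that a number of degree $5$ has no conjugate on the unit circle. In particular $M(\al)>1$, and so $\beta>1$.

Let $U$ be the tensor product with $\QQ$ of the multiplicative group generated by $-1$ and the $\al_x$. This group contains the orbit of $\al$. The $G$-module $U$ is a non-zero quotient of $\QQ^5/\QQ(1,\ldots,1)$, which is irreducible already under the translations. So these two modules are isomorphic, and $\dim U=4$.

\begin{lemma}\label{lem:beta}
The number $\beta$ is a Pisot number of degree $5$.
\end{lemma}
\begin{proof}
Let $\beta_1,\ldots,\beta_D$ be the conjugates of $\beta$. An element of order $5$ fixes no non-zero vector of $U$, so $5\mid D$. We recall the description of the multiplicative relations between the $\beta_j$, due to Salem \cite{Salem} and Mignotte \cite{Mig}. Suppose that $\prod_j\beta_j^{n_j}=\pm1$.

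If $\beta$ is a Salem number, apply an automorphism sending $\beta_i$ to $\beta$ and take absolute values. This gives $n_i=n_j$ whenever $\beta_j=\beta_i^{-1}$. So the $\beta_j$ span a subspace of $U$ of dimension $D/2\geq5$, which is impossible.

So $\beta$ is a Pisot unit. After subtracting the same integer from all $n_j$, we may assume that the least of them is $n_i=0$. An automorphism sending $\beta_i$ to $\beta$ moves all other $\beta_j$ inside the unit circle, so all $n_j$ vanish. Hence the $\beta_j$ span a subspace of dimension $D-1\le4$, and $D=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
We must show that $M(\al)$ is fixed. Suppose first that $\abs G\geq20$. Every subgroup of index $5$ in $G$ is then the stabilizer of some $\al_x$, and it is transitive on the other four conjugates. Its fixed space in $U$ is therefore spanned by $\al_x$. By Lemma \ref{lem:beta}, $\beta^r=\al_x^s$ for some $x$ and some non-zero integers $r,s$. Hence one of $\al^{\pm1}$ has exactly one conjugate outside the unit circle, and $M(\al)$ is a Pisot number.

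Now let $G$ be cyclic or dihedral. Every subset of $\ZZ/5\ZZ$ is preserved by a reflection. So in both cases it follows by induction that all $M^{(n)}(\al)$ have degree $5$. It suffices to show that if $\gamma=M^{(n)}(\al)$ with $n\geq1$, and $M(\gamma)$ is fixed, then $\gamma$ is fixed.

Up to sign, each conjugate of $\gamma$ is a product of distinct conjugates of the unit $M^{(n-1)}(\al)$, so it has modulus at least $1/\gamma$. Hence $\gamma$ cannot have four conjugates outside the unit circle. Suppose that it has two or three. Let $\gamma_x$ be the image of $\gamma$ under translation by $x$, and put $f(x)=\pm\log\abs{\gamma_x}$, with the sign chosen so that $f$ is positive at exactly two points. After an affine change of labels, these are $0$ and $1$. The logarithms of the moduli of the conjugates of $M(\gamma)$ are the numbers $f(x)+f(x+1)$. As $M(\gamma)$ is fixed, they are negative for $x\neq0$. Then
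\[
 0=\bigl(f(4)+f(0)\bigr)+\bigl(f(1)+f(2)\bigr)+f(3)<0,
\]
a contradiction. So $\gamma$ has only one conjugate outside the unit circle, and is fixed.
\end{proof}

\section{An orbit with no linear recursion and proof of Theorem \ref{thm:nine}}\label{sec:nine}

We return to the notation of \S\ref{sec:log}. By Lemma \ref{lem:fields} there is a totally real field $K$ of degree $9$ with $G=C_3\wr C_3$ in its natural action. Thus $\Omega$ consists of three blocks $B_i$, $i\in\ZZ/3\ZZ$, of size $3$, which $G$ rotates independently and permutes cyclically. Let $F\subset K$ be the corresponding cubic field.

Write $V=V_1\oplus V_2$, where the vectors in $V_1$ are constant on blocks and those in $V_2$ have sum zero on each block. Over $\QQ$ these are non-isomorphic irreducible representations of $G$. Let $\gamma\in K$ be a unit whose logarithmic vector has non-zero components in both. The integral $v\in V$ with $\gamma^v=\pm1$ span a subrepresentation orthogonal to this vector, which must be zero. Hence distinct elements $v$ of a $G$-orbit in $\ZZ^\Omega$ give distinct conjugates $\gamma^v$.

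\begin{proof}[Proof of Theorem \ref{thm:nine}]
Let $\eta=1/100$. Choose a unit $\al\in K$ whose logarithmic vector is $\mu(c+y)$, where $\mu>0$, and $c\in V_1$ and $y\in V_2$ are sufficiently close to
\[
 (1,1,1;\ -\eta,-\eta,-\eta;\ \eta-1,\eta-1,\eta-1)\quad\text{and}\quad(4,-2,-2;\ 2\eta,\eta,-3\eta;\ 0,0,0).
\]
Let $x_0$ be the first point of $B_0$, and let $x_1,x_2$ be the first two points of $B_1$. The coordinate of $tc+y$ at $x_2$ vanishes for one value $t=t_*$, which is close to $1$.

Let $t\in I=[t_*/2,3t_*/2)$. The positive set of $tc+y$ is $\{x_0,x_1,x_2\}$ if $t<t_*$, and $\{x_0,x_1\}$ if $t>t_*$. The coordinate at $x_0$ exceeds $4$, those on $B_1$ have modulus less than $0.05$, and all others lie between $-1.6$ and $-0.4$. So a set of at most three points which meets two blocks has positive sum if it contains $x_0$, and negative sum otherwise.

Let $\gamma\in K$ be a unit whose logarithmic vector is a positive multiple of $tc+y$, with $t\in I$. Then $t\neq t_*$, because no conjugate of $\gamma$ equals $\pm1$. If $t<t_*$, the conjugates of $M(\gamma)$ correspond to the sets with one point in some $B_i$ and two in $B_{i+1}$. The indicator functions of the nine such sets containing $x_0$ add up to $6e_{x_0}+\one_{B_0}+2\cdot\one_\Omega$. If $t>t_*$, the conjugates correspond to the pairs of points in different blocks. The six pairs containing $x_0$ give $6e_{x_0}-\one_{B_0}+\one_\Omega$. Viewing $K$ inside $\RR$ through $x_0$, we obtain
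\[
 M^{(2)}(\gamma)=\begin{cases}\abs{\gamma^6N_{K/F}(\gamma)}&\text{if }t<t_*,\\ \abs{\gamma^6/N_{K/F}(\gamma)}&\text{if }t>t_*.\end{cases}
\]
This replaces $tc+y$ by $6(\frac32tc+y)$ or by $6(\frac12tc+y)$, respectively. In both cases the new parameter lies in $I$.

Write $t=\frac12t_*3^{s}$ with $0\le s<1$. Both cases then read $s\mapsto\{s+\vartheta\}$, where $\{\cdot\}$ is the fractional part and $\vartheta=\log(3/2)/\log3$ is irrational. So for some $s_0$ and all $n\geq1$,
\[
 \log M^{(2n)}(\al)=6^n\mu\Bigl(y(x_0)+\tfrac12t_*c(x_0)\,3^{\{s_0+n\vartheta\}}\Bigr).
\]
Suppose that a tail of $(\log M^{(n)}(\al))_n$ satisfies a linear homogeneous recursion. Then so does a tail of the subsequence of even index, and hence a tail of $(3^{\{s_0+n\vartheta\}})_n$. Thus there are constants $b_0,\ldots,b_r$, with $b_0\neq0$, such that
\[
 \sum_{j=0}^rb_j3^{\{s+j\vartheta\}}=0
\]
for all $s$ in a dense subset of $\RR/\ZZ$. The terms with $j\geq1$ are continuous at $s=0$. The term with $j=0$ has the one-sided limits $b_0$ and $3b_0$ there. This forces $b_0=0$, a contradiction.
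\end{proof}

\end{document}
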